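\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generic cubic elements of exterior algebras]{On the Moreno-Soc\'ias--Snellman conjecture for cubic elements of exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplication by a cubic element $\omega$ is a differential on the exterior algebra $\wedge\C^n$. In 2002, Moreno-Soc\'ias and Snellman conjectured a formula for the Hilbert series of $\wedge\C^n/(\omega)$ for generic $\omega$, or equivalently for the cohomology of this differential. The same formula was later predicted for the ground states of the $\mathcal N=2$ supersymmetric SYK model.

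We prove the conjecture for every $n\not\equiv1\pmod 4$. The cohomology is then the one that the Cartan $3$-form of a Lie algebra of dimension $n$ and rank one or two would have. For $n\equiv 1\pmod 4$ we determine all coefficients of the Hilbert series but one. In particular, for every $n$ the cohomology is concentrated in the degrees $j$ with $|j-n/2|\le 3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of dimension $n$ and rank $r$. Kostant's theory of the exterior and Clifford algebras of $\g$ \cite{K} is organized around the primitive invariants. Their Harish-Chandra projections were determined by Alekseev and Moreau \cite{AM}, building on work of Joseph. The first primitive invariant is the Cartan $3$-form, which gives Kostant's cubic element. In this paper we drop the Jacobi identity and study a generic cubic element.

Let $V$ be a complex vector space of dimension $n$ and let $\omega\in\wedge^3V$. Since $\omega\wedge\omega=0$, left multiplication by $\omega$ is a differential of degree $3$ on $\wedge V$. Denote its cohomology by $H(\omega)$, and put
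\[
P_\omega(t)=\sum_j\dim H^j(\omega)\,t^j .
\]
For the Cartan $3$-form, the Laplacian of this differential is a shifted Casimir operator, and the cohomology is the isotypic component of highest weight $2\rho$ in $\wedge\g$ (see \cite{K} for this component, and \cite{C} for the cohomology in type $A$). This gives
\[
P(t)=(3t)^{(n-r)/2}(1+t)^r .
\]
We use this formula only as a guide. The generic case is expected to look like the case $r=1$ or $r=2$, although there are only finitely many simple Lie algebras of these ranks.

\medskip

{\bf Conjecture} (Moreno-Soc\'ias and Snellman \cite{MS}). For generic $\omega\in\wedge^3\C^n$, $n\ge 2$,
\[
P_\omega(t)=
\begin{cases}
(3t)^{(n-2)/2}(1+t)^2, & n \text{ even},\\
(3t)^{(n-1)/2}(1+t), & n\equiv 3 \pmod 4,\\
(3t)^{(n-1)/2}(1+t)+e_n\,t^{(n-3)/2}(1+t^3), & n\equiv 1\pmod 4 .
\end{cases}
\]

\medskip

In \cite{MS} the conjecture is stated for the Hilbert series of $\wedge V/(\omega)$, which equals
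\[
\frac{(1+t)^n+t^3P_\omega(t)}{1+t^3}.
\]
The predicted value of the constant is $e_n=1$, but computations give $e_9=3$, see \cite{KW}. Forms of even degree are settled in \cite{MS}. In odd degree, Lundqvist and Nicklasson \cite{LN} gave a lower bound for the Hilbert series and treated special cases.

The problem arose independently in physics. Multiplication by a random $\omega$ is the supercharge $Q$ of the $\mathcal N=2$ SYK model of Fu, Gaiotto, Maldacena and Sachdev \cite{FGMS}, and by Hodge theory $H(\omega)$ is the kernel of the Hamiltonian $QQ^*+Q^*Q$. The numbers above were found numerically in \cite{FGMS,KW}. The prediction that all ground states lie next to the middle degree is called $R$-charge concentration \cite{CCSY}. Euler characteristics give the lower bound in the conjecture, and the difficulty is the vanishing of all other cohomology. To our knowledge, the formula was known only for small $n$.

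\medskip

{\bf Main Theorem.} {\it The formula of the conjecture holds for every $n\ge2$, where for $n\equiv1\pmod4$ the constant $e_n$ is some positive odd integer.}

\medskip

This settles the conjecture for all $n\not\equiv1\pmod 4$. For $n\equiv1\pmod4$ we do not determine $e_n$, which enters a single coefficient of the Hilbert series. For every $n$ it follows that, with probability one, all ground states of the cubic $\mathcal N=2$ SYK model have fermion number $j$ with $|j-n/2|\le 3/2$, and that their number is $3^{n/2}$ up to a bounded factor. An application to $3$-manifolds is given in Remark \ref{mark}.

The proof has two ingredients. The first is a gluing operation in the spirit of the Cayley--Dickson construction. It produces a form in $n_1+n_2+1$ variables from forms in $n_1$ and $n_2$ variables, provided that a certain tensor product of spaces of matrices contains an invertible element. For two copies of the same form, this condition reproduces itself, and one obtains the dimensions $2^m-1$. To reach all dimensions one must also glue forms in $n$ and $n+4$ variables. For this we use the second ingredient, secondary operations of Massey type. The induction starts from an explicit computation with the $G_2$ form.

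\section{Thin forms and the conjecture}

We omit the sign $\wedge$ in products. If $R_\omega(t)$ is the generating polynomial of the ranks of the maps $\omega:\wedge^jV\to\wedge^{j+3}V$, then
\begin{equation}\label{rank}
(1+t)^n=P_\omega(t)+(1+t^3)R_\omega(t).
\end{equation}
A form is \emph{generic} if all these ranks are maximal. This is a nonempty Zariski open condition, and generic forms minimize every coefficient of $P_\omega$.

Let $n=2k+1$. We call $\omega$ \emph{thin} if $H(\omega)$ is concentrated in degrees $k$ and $k+1$, and we then write $H^-=H^k(\omega)$ and $H^+=H^{k+1}(\omega)$. Since $(1+t)^3\equiv 3t(1+t)$ modulo $1+t^3$, equation \eqref{rank} shows that a thin form has
\[
P_\omega=(3t)^k(1+t).
\]
Thinness is an open condition. The wedge product gives a perfect pairing $H^-\times H^+\to\wedge^nV$. The zero form in one variable is thin, and so is $u_1u_2u_3$ in three variables. We call $n$ a \emph{thin dimension} if there is a thin form in $n$ variables.

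\begin{theorem}\label{thin}
Every $n\equiv3\pmod4$ is a thin dimension.
\end{theorem}

\begin{proof}[Proof of the Main Theorem, assuming Theorem \ref{thin}]
The case $n\equiv3\pmod 4$ is the theorem itself. For forms in disjoint sets of variables, $P_{\omega_1+\omega_2}=P_{\omega_1}P_{\omega_2}$.

An even $n$ is a sum of two thin dimensions, namely $(n-1)+1$ or $(n-3)+3$. Hence some form has $P=(3t)^{n/2-1}(1+t)^2$. The generic polynomial is supported in the same three degrees and is congruent to this one modulo $1+t^3$. So they are equal.

Let $n=2k+1\equiv1\pmod 4$, $n\ge5$. Writing $n=(n-2)+1+1$, we get a form $\omega_0$ with
\begin{equation}\label{three}
P_{\omega_0}=(3t)^{k-1}(1+t)^3=(3t)^k(1+t)+3^{k-1}t^{k-1}(1+t^3).
\end{equation}
By the same argument, the generic polynomial is $(3t)^k(1+t)+e_nt^{k-1}(1+t^3)$ with $0\le e_n\le 3^{k-1}$. By \eqref{rank}, the number $3^{k-1}-e_n$ is the difference of the ranks of two maps $\omega:\wedge^{k-1}V\to\wedge^{k+2}V$. Both ranks are even, because $k-1$ is odd and so the bilinear form $(v,v')\mapsto v'\omega v$ is skew. Hence $e_n$ is odd.
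\end{proof}

The remaining sections prove Theorem \ref{thin}.

\section{Gluing thin forms}

Let $\omega$ be thin. Each $x\in V$ defines a map $H^-\to H^+$, again denoted by $x$. Elements of $\wedge^2V$ act by zero on $H(\omega)$, and so they give rise to secondary operations. For $\alpha,\beta\in\wedge^2V$ and a cycle $v\in\wedge^kV$, choose $a,b\in\wedge^{k-1}V$ with $\omega a=\alpha v$ and $\omega b=\beta v$, and put
\[
\mu(\alpha,\beta)[v]=[\alpha b-\beta a]\in H^+ .
\]
Since $H^{k-1}(\omega)=0$, this class does not depend on $a$ and $b$. It vanishes if $v$ is a boundary. For fixed $\alpha$ we obtain a linear space of maps
\[
\B_\alpha(\omega)=\{x+\mu(\alpha,\beta)\ ;\ x\in V,\ \beta\in\wedge^2V\}\subset\Hom(H^-,H^+).
\]
Thus $\B_0(\omega)$ consists of the multiplications by vectors. We also regard these maps as odd endomorphisms of $H(\omega)$ which vanish on $H^+$.

A pair $(\omega,\omega')$ of thin forms is \emph{linked} if, for some $\alpha$, the space $\B_0(\omega)\otimes\B_\alpha(\omega')$ contains an invertible map
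\[
H^-\otimes H'^-\to H^+\otimes H'^+ .
\]
It is \emph{strictly linked} if one can take $\alpha=0$. Over the set of thin forms, the spaces $H^\pm$ form vector bundles, and $x$ and $\mu(\alpha,\beta)$ are bundle maps. Hence both conditions are Zariski open. We say that a pair of dimensions $(n,n')$ is (strictly) linked if some pair of forms is. Then the generic pair of forms is so too.

A finite family of maps $f_j:A^-\to A^+$ is an \emph{$n$-limit} if there are thin forms $\omega^\nu$ in $n$ variables, $2$-forms $\alpha^\nu$, and isomorphisms $H^\pm(\omega^\nu)\cong A^\pm$, such that each $f_j$ is the limit of a sequence of elements of $\B_{\alpha^\nu}(\omega^\nu)$. It is a \emph{strict} $n$-limit if one can take $\alpha^\nu=0$. These notions depend only on the span of the family, and a limit of $n$-limits is an $n$-limit. Since invertibility is an open condition, we have:

\begin{itemize}
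\item[$(*)$] If $\mathcal A$ is a strict $n$-limit, $\mathcal A'$ is an $n'$-limit, and $\mathcal A\otimes\mathcal A'$ contains an invertible map, then $(n,n')$ is linked. It is strictly linked if $\mathcal A'$ is strict.
\end{itemize}

Now let $\omega_i\in\wedge^3V_i$ be thin, with cohomology $H_i$ and $\dim V_i=n_i$, for $i=1,2$. Set
\[
V=V_1\oplus V_2\oplus\C w,\qquad n=n_1+n_2+1=2k+1 .
\]
The cohomology of $\omega_1+\omega_2$ on $\wedge V$ is the graded tensor product
\[
G=H_1\otimes H_2\otimes\wedge(w)=G^0\oplus G^1\oplus G^2\oplus G^3,
\]
where $G^j$ lies in degree $k-1+j$. For subspaces $\mathcal A_i\subset\Hom(H_i^-,H_i^+)$, let $N(\mathcal A_1,\mathcal A_2)$ be the space of maps
\[
f_1+f_2+cw:G^1\to G^2,\qquad f_i\in\mathcal A_i,\ c\in\C .
\]

\begin{proposition}\label{primary}
If $n$ is a thin dimension, then $N(\B_0(\omega_1),\B_0(\omega_2))$ is a strict $n$-limit.
\end{proposition}

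\begin{proof}
Thin forms are dense, so a sequence of them converges to $\omega_0=\omega_1+\omega_2$. The polynomial $P_{\omega_0}$ is given by \eqref{three}. By \eqref{rank}, the only rank which drops at $\omega_0$ is that of $\wedge^{k-1}V\to\wedge^{k+2}V$. Therefore the spaces of cycles and of boundaries in degrees $k$ and $k+1$ converge to those of $\omega_0$. So do the maps induced by multiplication by vectors.
\end{proof}

The next proposition constructs new thin forms and keeps track of their secondary operations.

\begin{proposition}\label{glue}
Suppose that $(\omega_1,\omega_2)$ is linked by the invertible map
\[
T=\sum_jy_j\otimes\big(x_j+\mu(\gamma,\gamma_j)\big),\qquad y_j\in V_1,\quad x_j\in V_2,\quad \gamma,\gamma_j\in\wedge^2V_2 .
\]
Let $\eta=\sum_jwy_j(x_j+\mu(\gamma,\gamma_j)):G^0\to G^3$, which is $\pm T$. Then $n$ is a thin dimension. Moreover, for fixed $\alpha_i\in\wedge^2V_i$, the maps
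\begin{equation}\label{limit}
x+\mu(\alpha_1,\beta_1)+\mu(\alpha_2,\beta_2)+A\eta^{-1}B-B\eta^{-1}A\ :\ G^1\to G^2,
\end{equation}
with $x\in V$ and $\beta_i\in\wedge^2V_i$, form an $n$-limit. Here
\[
A=w\,\mu(\alpha_2,\gamma)+\sum_jy_j\,\mu(\alpha_2,\gamma_j),\qquad
B=w\,\mu(\beta_2,\gamma)+\sum_jy_j\,\mu(\beta_2,\gamma_j).
\]
In particular, $N(\B_{\alpha_1}(\omega_1),\B_0(\omega_2))$ is an $n$-limit for every $\alpha_1$.
\end{proposition}

\begin{proof}
We use the homological perturbation lemma \cite{Cr}. Given a contraction $(i,\pi,h)$ of a complex onto its cohomology, and a small or nilpotent perturbation $\delta$ of the differential, the perturbed complex is homotopy equivalent to the cohomology with the differential $\pi(\delta-\delta h\delta+\cdots)i$.

Let $\Lambda=\wedge(p,q)$, with two auxiliary odd variables. For a thin form $\omega$, and $v,a,b$ as in the definition of $\mu$, we have
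\begin{equation}\label{pq}
(\omega+p\alpha+q\beta+pqx)(v+pa+qb)=pq\,(xv+\alpha b-\beta a).
\end{equation}
So the perturbation $p\alpha+q\beta+pqx$ induces the differential $pq(x+\mu(\alpha,\beta))$ on $\Lambda\otimes H(\omega)$.

Now put $\alpha=\alpha_1+\alpha_2$, $\beta=\beta_1+\beta_2$, and
\begin{align*}
\Omega_s&=\omega_1+\omega_2+s\Big(w\gamma+\sum_jy_j\gamma_j\Big)+s^2\sum_jwy_jx_j,\\
d_s&=\Omega_s+s(p\alpha+q\beta)+s^2pqx .
\end{align*}
We view $d_s$ as a perturbation of $\omega_1+\omega_2$ on $\Lambda\otimes\wedge V$, and use the tensor product of contractions of $\wedge V_1$ and $\wedge V_2$. The term of order $s$ in $d_s$ is $\theta_1+\theta_2$, where
\[
\theta_1=p\alpha_1+q\beta_1,\qquad \theta_2=p\alpha_2+q\beta_2+w\gamma+\sum_jy_j\gamma_j .
\]
Each $\theta_i$ has the form $\sum_l\xi_l\delta_l$, with $\delta_l\in\wedge^2V_i$ and with vectors $\xi_l$ lying in the span of the variables outside $V_i$. It acts by zero on cohomology, so the induced differential has no term of order $s$.

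To find the term of order $s^2$, apply $\theta_i$ to a product of cycles, replace the boundary in the factor $\wedge V_i$ by a primitive, and then apply $\theta_{i'}$ and $\pi$. If $i'\ne i$, the factor in $\wedge V_{i'}$ is a boundary, and $\pi$ kills it. If $i'=i$, we get $\sum_{l<l'}\xi_l\xi_{l'}\mu(\delta_l,\delta_{l'})$, as in \eqref{pq}. The products $y_jy_{j'}$ act by zero on $H_1$. Adding the terms of order $s^2$ in $d_s$, we find that the induced differential on $\Lambda\otimes G$ is
\[
s^2(\eta_s+pA_s+qB_s+pqC_s).
\]
As $s\to0$, its components tend to $\eta$, $A$, $B$ and $C=x+\mu(\alpha_1,\beta_1)+\mu(\alpha_2,\beta_2)$.

For small $s\neq0$ the map $\eta_s:G^0\to G^3$ is invertible. Setting $p=q=0$, we see that $\Omega_s$ is thin. We also get identifications $H^-(\Omega_s)\cong G^1$ and $H^+(\Omega_s)\cong G^2$ which do not depend on $\alpha,\beta,x$. Cancelling $\Lambda\otimes G^0$ against $\Lambda\otimes G^3$ leaves $\Lambda\otimes(G^1\oplus G^2)$ with the differential
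\[
s^2pq\,(C_s+A_s\eta_s^{-1}B_s-B_s\eta_s^{-1}A_s).
\]
On the other hand, \eqref{pq} applied to $\Omega_s$ gives the differential $s^2pq(x+\mu(\alpha,\beta))$ on $\Lambda\otimes H(\Omega_s)$. These two complexes are related by a $\Lambda$-linear chain map which reduces modulo $p,q$ to our identification. So the coefficients of $pq$ agree. Letting $s\to0$ gives \eqref{limit}. For the last assertion, take $\alpha_2=\beta_2=0$.
\end{proof}

We next show that linking passes to the spaces $N(\mathcal A_1,\mathcal A_2)$. Consider a second pair of thin forms $\omega_1',\omega_2'$, with the associated space $G'$ and variable $w'$. Given
\[
c_i\in\Hom(H_i^-,H_i^+)\otimes\Hom(H_i'^-,H_i'^+),\qquad i=1,2,
\]
put
\[
[c_1,c_2]=c_1+c_2+w\otimes w'\ :\ G^1\otimes G'^1\to G^2\otimes G'^2 .
\]
If $c_i\in\mathcal A_i\otimes\mathcal A_i'$, then $[c_1,c_2]\in N(\mathcal A_1,\mathcal A_2)\otimes N(\mathcal A'_1,\mathcal A'_2)$.

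\begin{proposition}\label{hessian}
Suppose that $c_1$ is invertible. There are a vector space $F$ and maps
\[
\iota:H_2^-\otimes H_2'^-\otimes F\to G^1\otimes G'^1,\qquad \pi:G^2\otimes G'^2\to H_2^+\otimes H_2'^+\otimes F,
\]
acting as the identity on the factors $H_2$ and $H_2'$, such that for every $c_2$,
\begin{gather*}
\pi\,[c_1,c_2]\,\iota=c_2\otimes1,\\
\ker[c_1,c_2]=\iota(\ker c_2\otimes F),\qquad \im[c_1,c_2]=\pi^{-1}(\im c_2\otimes F).
\end{gather*}
In particular, $[c_1,c_2]$ is invertible if $c_1$ and $c_2$ are.
\end{proposition}

\begin{proof}
Choose isomorphisms $H_i^-\cong H_i^+$ and $H_i'^-\cong H_i'^+$. Then
\[
G\otimes G'=M\otimes\wedge(e_1,e_2,e_3)\otimes\wedge(e_1',e_2',e_3'),\qquad M=H_1^-\otimes H_1'^-\otimes H_2^-\otimes H_2'^- .
\]
The maps $c_1$, $c_2$ and $c_3=1$ become commuting endomorphisms of $M$, and $[c_1,c_2]=\sum_ic_i\otimes e_i\otimes e_i'$. Apply this map to $\sum m_{jl}\otimes e_j\otimes e_l'$. Six components of the result are, up to sign,
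\[
m_{12},\quad m_{21},\quad c_1m_{23},\quad c_1m_{32},\quad c_2m_{13},\quad c_2m_{31}.
\]
The other three are $o_{ij}=c_im_{jj}+c_jm_{ii}$, for $i<j$. Substituting $m_{11}=c_1(d+e)$ and $m_{33}=d-e$, we get
\[
o_{13}=2c_1d,\qquad c_1^{-1}o_{12}+o_{23}=2m_{22}+2c_2d,\qquad \tfrac12(c_1^{-1}o_{12}-o_{23})=c_2e .
\]
Take $F=(H_1^-\otimes H_1'^-)^{\oplus3}$. Let $\iota$ be the inclusion of the coordinates $m_{13},m_{31},e$. Let $\pi$ be the projection to the three outputs $c_2m_{13},c_2m_{31},c_2e$. The assertions can now be read off.
\end{proof}

\section{The form of type $G_2$}

Let $V$ have the basis $x_1,x_2,x_3,y_1,y_2,y_3,z$. Put $\bx=x_1x_2x_3$, $\by=y_1y_2y_3$, and
\[
\varphi=\bx+\by+z\sum_ix_iy_i .
\]
The pair of dimensions $(1,1)$ is strictly linked. Propositions \ref{primary} and \ref{hessian}, with $(*)$, show that $(3,3)$ is strictly linked too, by the element $\sum_i x_i\otimes y_i$. By Proposition \ref{glue} and its proof, $\varphi$ is thin. It is the $3$-form preserved by $G_2$. In this section $H^\pm=H^\pm(\varphi)$.

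Let $S^\pm$ denote the cohomology of $u_1u_2u_3$. So $S^-$ has the basis $u_i$, and $S^+$ has the basis $u_iu_j$, $i<j$. For $\lambda\in\C$, put $\ell_i=x_i+\lambda y_i$ and
\[
T(\lambda)=\sum_iu_i\otimes\ell_i\ :\ S^-\otimes H^-\to S^+\otimes H^+ .
\]
Maps of this type go back to Strassen \cite{St}. This one is never invertible, and we begin by finding its kernel.

Write $\hat x_1=x_2x_3$, $\hat x_2=x_3x_1$, $\hat x_3=x_1x_2$, and define $\hat y_i$ similarly. Assume $\lambda^3\ne0,1$. We define a cycle $v_M\in\wedge^3V$, depending linearly on a symmetric $3\times3$ matrix $M$, by
\begin{align*}
v_M&=\sum_{i,j}M_{ij}\,(x_i\hat y_j-\lambda^{-1}\hat x_iy_j)\qquad\text{if }\tr M=0,\\
v_I&=\frac1{\lambda^3-1}\Big((\lambda^3+2)\sum_ix_i\hat y_i+\frac{2\lambda^3+1}{\lambda}\sum_i\hat x_iy_i+3\lambda(\bx+\by)\Big).
\end{align*}
These cycles do not involve $z$, so they span a subspace $\Sigma(\lambda)\subset H^-$ of dimension $6$. Let $\varepsilon$ be the alternating symbol. Multiplying out, we find
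\begin{equation}\label{contract}
\ell_a\,v_M=\sum_bM_{ab}\Big(\sum_{i,j}\varepsilon_{bij}\hat x_i\hat y_j-\lambda x_b\by-\lambda^{-1}\bx y_b\Big).
\end{equation}
For traceless $M$, this uses the identity $L_aM+ML_a=-\sum_bM_{ab}L_b$, where $(L_a)_{ij}=\varepsilon_{aij}$.

For a symmetric tensor $F=(F_{cij})\in S^3\C^3$, let $F_c$ be the matrix $(F_{cij})_{i,j}$. By \eqref{contract}, the $10$-dimensional space
\[
K(\lambda)=\Big\{\sum_cu_c\otimes v_{F_c}\ ;\ F\in S^3\C^3\Big\}\subset S^-\otimes\Sigma(\lambda)
\]
lies in the kernel of $T(\lambda)$. Orthogonal complements below refer to the wedge pairing.

\begin{proposition}\label{kernel}
For all but finitely many $\lambda$, we have $\ker T(\lambda)=K(\lambda)$ and $\im T(\lambda)=K(\lambda)^\perp$.
\end{proposition}

\begin{proof}
The map $T(\lambda)$ is self-adjoint up to sign. So it suffices to show that its kernel has dimension $10$ for some $\lambda$.

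We use standard facts on $G_2$ \cite{B}. The space $V$ has an invariant scalar product and a cross product, and $\wedge^3V\cong\wedge^4V\cong\C\oplus V\oplus S^2_0V$. Thus $H^\pm\cong S_0^2V$, the irreducible module of dimension $27$. This module occurs once in $V\otimes S_0^2V$, and $z$ acts nontrivially on $H^-$. Hence, up to a nonzero constant, multiplication by $\ell\in V$ is the action of the skew operator $\ell\times$ on $S_0^2V$.

In the real model $\R^7=\C^3\oplus\R Z$, the planes $e^{\sqrt{-1}\,\theta}\R^3$ belong to our family. After rescaling, we may take $\ell_j=e^{\sqrt{-1}\,\theta}e_j$. Put
\[
X_j=e^{-\sqrt{-1}\,\theta/2}e_j,\quad Y_j=\sqrt{-1}\,X_j,\quad a=-\sin\tfrac{3\theta}2,\quad b=\cos\tfrac{3\theta}2 .
\]
For a suitable sign of $Z$, the operators $\nabla_i=\ell_i\times$ are
\begin{gather*}
\nabla_iX_j=\sum_l\varepsilon_{ijl}X_l-a\delta_{ij}Z,\qquad \nabla_iY_j=-\sum_l\varepsilon_{ijl}Y_l-b\delta_{ij}Z,\\
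\nabla_iZ=aX_i+bY_i .
\end{gather*}
Choose $\theta$ with $ab(a^2-b^2)\ne0$, and extend the $\nabla_i$ to derivations of the symmetric algebra $SV$. Then $T(\lambda)$ is the ``curl'' $h\mapsto\nabla\times h$ on triples $h$ of traceless quadrics. We show that the curl on $\C^3\otimes S^2V$ has a kernel of dimension $13$. This suffices, since the invariant quadric accounts for three of these dimensions.

The curl commutes with $SO_3$, so we compute it on highest weight vectors. Regard $X$ and $Y$ as vectors with entries in $SV$, and let $\xi\in\C^3$ be a nonzero isotropic vector. Below, $U$ and $W$ range over $\{X,Y\}$.

\emph{Spin $3$.} The vectors $(\xi\cdot X)^2\xi$, $(\xi\cdot X)(\xi\cdot Y)\xi$, $(\xi\cdot Y)^2\xi$ have the eigenvalues $-2,0,2$. This contributes $7$ to the kernel.

\emph{Spin $2$.} On $m_{UW}=(\xi\cdot U)\,\xi\times W$ and $n_U=Z(\xi\cdot U)\xi$, the curl is
\begin{align*}
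m_{XX}&\mapsto m_{XX}-3an_X, & m_{XY}&\mapsto m_{YX}-2m_{XY}-2bn_X-an_Y,\\
m_{YY}&\mapsto -m_{YY}-3bn_Y, & m_{YX}&\mapsto 2m_{YX}-m_{XY}-bn_X-2an_Y,\\
n_X&\mapsto-am_{XX}-bm_{XY}-n_X, & n_Y&\mapsto-am_{YX}-bm_{YY}+n_Y .
\end{align*}
The block of the $m$'s is invertible. Eliminating it leaves the diagonal matrix with entries $-4a^2$ and $4b^2$. So there is no kernel.

\emph{Spin $1$.} Put $f_{UW}=(U\cdot W)\xi$, $f_Z=Z^2\xi$, $g_{UW}=(\xi\cdot U)W$ and $h_U=Z\,\xi\times U$. The curl sends $f_{XX},f_{YY},f_Z$ to $2ah_X$, $2bh_Y$, $-2ah_X-2bh_Y$. Modulo $h_X$ and $h_Y$, it acts on the other seven vectors by
\begin{align*}
g_{XX}&\mapsto3g_{XX}-f_{XX}, & h_X&\mapsto a(f_{XX}-g_{XX}-2f_Z)+b(f_{XY}-g_{YX}),\\
g_{YY}&\mapsto f_{YY}-3g_{YY}, & h_Y&\mapsto b(f_{YY}-g_{YY}-2f_Z)+a(f_{XY}-g_{XY}),\\
g_{XY}&\mapsto g_{YX}-2g_{XY}-f_{XY}, & g_{YX}&\mapsto2g_{YX}-g_{XY}+f_{XY},\\
f_{XY}&\mapsto2g_{YX}-2g_{XY}.
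\end{align*}
The first four images have independent components along $f_{XX}$, $g_{XX}$, $f_{YY}$, $g_{YY}$. The last three have no such components and span a plane. So the rank is $8$ out of $10$, which contributes $6$ to the kernel.

\emph{Spin $0$.} Here
\[
X\times Y\mapsto2Z(aY-bX),\quad ZX\mapsto2ZX-bX\times Y,\quad ZY\mapsto aX\times Y-2ZY .
\]
This map is invertible because $a^2\ne b^2$.
\end{proof}

We now find two families of secondary operations. Each of them is nondegenerate on the kernel, and the two do not interact there. For $r\in\C^3$, put
\[
\alpha^\pm(r)=\sum_ir_i(\hat x_i\pm\hat y_i).
\]

\begin{proposition}\label{secondary}
Let $\Sigma=\Sigma(-1)$ and $K=K(-1)$.
\begin{enumerate}
\item For all $r,r'$, the map $\mu(\alpha^+(r),\alpha^-(r'))$ sends $\Sigma$ into $\Sigma^\perp$.
\item There are vectors $r,r^1,r^2,r^3\in\C^3$ such that each of the two maps
\[
T^\pm=\sum_au_a\otimes\mu(\alpha^\pm(r),\alpha^\pm(r^a))
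\]
induces an isomorphism $K\to(S^+\otimes H^+)/K^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\varphi$ is thin, $\varphi:\wedge^2V\to\wedge^5V$ is bijective. For $\psi,\psi'\in\wedge^5V$, put $\langle\psi,\psi'\rangle=\psi\,\varphi^{-1}(\psi')$. For cycles $v,v'$ of degree $3$, the definition of $\mu$ gives
\begin{equation}\label{pairing}
v'\,\mu(\alpha,\beta)v=\langle\alpha v',\beta v\rangle-\langle\beta v',\alpha v\rangle .
\end{equation}
For $f,g\in\C^3$, write $(f|g)=\sum_i(f_i\,\bx\hat y_i+g_i\,\hat x_i\by)$. We have
\[
\varphi(\hat x_i+zy_i)=\hat x_i\by,\qquad \varphi(\hat y_i-zx_i)=\bx\hat y_i ,
\]
and therefore
\[
\langle(f|g),(f'|g')\rangle=-(f\cdot g'+g\cdot f')\,z\bx\by .
\]
At $\lambda=-1$, the cycle $v_I$ is $\tfrac32(\bx+\by)-\tfrac12\sum_i(x_i\hat y_i+\hat x_iy_i)$. Hence, for every symmetric $M$,
\[
\alpha^+(r)v_M=(Mr\,|\,Mr),\qquad \alpha^-(r)v_M=(\tilde Mr\,|\,{-\tilde Mr}),\qquad \tilde M=M-(\tr M)I .
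\]
Elements of these two types are orthogonal, and (1) follows from \eqref{pairing}.

The same formulas show that $v_{M'}\,\mu(\alpha^\pm(r),\alpha^\pm(r'))v_M$ is a fixed nonzero multiple of $r\cdot[M',M]r'$. Let $C$ be the matrix with rows $r\times r^a$. Up to a nonzero factor, the bilinear form defined by $T^\pm$ on $K\cong S^3\C^3$ is
\[
\sum C_{ai}\,\varepsilon_{acd}\,\varepsilon_{ijl}\,F'_{djm}F_{clm},
\]
summed over all indices. Exchanging $c$ with $l$ and $d$ with $j$ shows that it depends only on the symmetric part of $C$. If this symmetric part is $I$, the form is
\[
F\cdot F'-\tr F\cdot\tr F' .
\]
It is nondegenerate on traceless tensors. On their orthogonal complement, which consists of the tensors $\delta_{ij}f_l+\delta_{jl}f_i+\delta_{li}f_j$, it equals $(15-25)f\cdot f'$. So it is nondegenerate.

It remains to realize such a $C$. Choose a complex skew matrix $C_0$ with eigenvalue $-1$, put $C=I+C_0$, and choose $r\neq0$ with $Cr=0$. The rows of $C$ are orthogonal to $r$, so they have the form $r\times r^a$.
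\end{proof}

We shall use the following elementary fact. Suppose that $T_1$ induces an isomorphism $\ker T_0\to\operatorname{coker}T_0$. Then $T_0+\kappa T_1$ is invertible for small $\kappa\ne0$. Moreover, as $\kappa\to0$, the map $\kappa(T_0+\kappa T_1)^{-1}$ tends to the projection onto $\operatorname{coker}T_0$ followed by the inverse of that isomorphism.

\begin{proposition}\label{base}
The pairs $(3,7)$ and $(7,11)$ are linked.
\end{proposition}

\begin{proof}
Statement (2) of Proposition \ref{secondary} remains true for $K(\lambda)$ when $\lambda$ is close to $-1$. Let
\[
\Pi(\lambda):S^+\otimes H^+\to(S^+\otimes H^+)/K(\lambda)^\perp\to K(\lambda)
\]
be the projection followed by the inverse of the isomorphism induced by $T^-$. It is continuous at $\lambda=-1$.

For $\lambda\ne-1$ close to $-1$, Proposition \ref{kernel} applies. So $T(\lambda)+\kappa T^-$ is invertible for small $\kappa\neq0$. Hence $(3,7)$ is linked.

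Apply Proposition \ref{glue} to this invertible map, with
\[
\omega_1=u_1u_2u_3,\quad \omega_2=\varphi,\quad \gamma=\sqrt\kappa\,\alpha^-(r),\quad\gamma_j=\sqrt\kappa\,\alpha^-(r^j).
\]
Denote the resulting graded space by $G'$. Take $\alpha_1=\beta_1=0$, $\alpha_2=\alpha^+(r)$ and $\beta_2=\alpha^+(r^a)$. The operators $A$ and $B$ are then proportional to $\sqrt\kappa$. Letting $\kappa\to0$, we see that the multiplications by vectors, together with three maps
\[
Z_a(\lambda)=\mu(\alpha^+(r),\alpha^+(r^a))\pm\big(A^0\,\Pi(\lambda)B^0_a-B^0_a\,\Pi(\lambda)A^0\big),
\]
form an $11$-limit. Here $A^0$ and $B_a^0$ do not depend on $\lambda$. Each is a sum of products of a vector with an operator $\mu(\alpha^+(\cdot),\alpha^-(\cdot))$.

The formula for $Z_a(\lambda)$ also makes sense at $\lambda=-1$. The map $\Pi(-1)$ kills $S^+\otimes\Sigma^\perp$, which is contained in $K^\perp$. So Proposition \ref{secondary}(1) gives:
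\begin{itemize}
\item[$(**)$] On elements of $G'^1$ whose factor in $H(\varphi)$ lies in $\Sigma$, the map $Z_a(-1)$ agrees with $\mu(\alpha^+(r),\alpha^+(r^a))$.
\end{itemize}

For the form in seven variables, let $G$ be built from two copies of $u_1u_2u_3$, and use the strict $7$-limit of Proposition \ref{primary}. Choose an invertible $c_1$ strictly linking the two first factors. Consider
\[
\mathcal T_0=[c_1,T(\lambda)],\qquad \mathcal T_1=\sum_au_a\otimes Z_a(\lambda),
\]
where $u_a$ acts on the second factor of $G$. Both maps lie in the tensor product of our two limits.

With the notation of Proposition \ref{hessian}, the map $\pi\mathcal T_1\iota$ induces
\[
K(\lambda)\otimes F\to\big((S^+\otimes H^+)/K(\lambda)^\perp\big)\otimes F .
\]
This map is continuous in $\lambda$. At $\lambda=-1$ it is induced by $T^+\otimes1$, by $(**)$ and Proposition \ref{hessian}. So it is an isomorphism at $-1$, and hence for all $\lambda$ close to $-1$.

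For $\lambda\ne-1$ close to $-1$, Propositions \ref{kernel} and \ref{hessian} identify it with the map $\ker\mathcal T_0\to\operatorname{coker}\mathcal T_0$ induced by $\mathcal T_1$. Therefore $\mathcal T_0+\kappa'\mathcal T_1$ is invertible for small $\kappa'\ne0$. By $(*)$, the pair $(7,11)$ is linked.
\end{proof}

\section{Thin forms exist in all dimensions $4m+3$}

\begin{proof}[Proof of Theorem \ref{thin}]
We prove three assertions by induction on $n\equiv3\pmod4$:
\begin{enumerate}
\item[(a)] $n$ is a thin dimension;
\item[(b)] $(n,n)$ is strictly linked;
\item[(c)] $(n-4,n)$ is linked, if $n\ge7$.
\end{enumerate}
We have already seen (a) and (b) for $n=3$. For $n\ge7$, write
\[
n=m+m'+1,\qquad m\equiv3\pmod 4,\qquad m'\in\{m,m+4\}.
\]
By induction, the pair $(m,m')$ is linked. So Proposition \ref{glue} gives (a).

By induction, the pairs $(m,m)$ and $(m',m')$ are strictly linked. Let $c_1$ and $c_2$ be invertible elements linking them. The map $[c_1,c_2]$ is invertible by Proposition \ref{hessian}. By Proposition \ref{primary}, it lies in a tensor product of two strict $n$-limits. So $(*)$ gives (b).

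For $n=7$ and $n=11$, assertion (c) is Proposition \ref{base}. Let $n\ge15$, so that $m\ge7$. Choose thin forms $\omega_1,\omega_2,\omega_1',\omega_2'$ in $m-4$, $m'$, $m$, $m'$ variables respectively, such that:
\begin{itemize}
\item $(\omega_1',\omega_2')$ is linked;
\item $(\omega_1,\omega_1')$ is linked, by an invertible $c_1\in\B_0(\omega_1)\otimes\B_\alpha(\omega_1')$;
\item $(\omega_2,\omega_2')$ is strictly linked, by an invertible $c_2$.
\end{itemize}
This is possible, since each condition is Zariski open and is nonempty by induction.

The number $n-4=(m-4)+m'+1$ is a thin dimension. So $N(\B_0(\omega_1),\B_0(\omega_2))$ is a strict $(n-4)$-limit, by Proposition \ref{primary}. By Proposition \ref{glue}, the space $N(\B_\alpha(\omega_1'),\B_0(\omega_2'))$ is an $n$-limit. The tensor product of these two spaces contains $[c_1,c_2]$, which is invertible by Proposition \ref{hessian}. Now (c) follows from $(*)$.
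\end{proof}

\begin{remark}\label{mark}
For a closed oriented $3$-manifold $Y$ with $b_1(Y)=n\geq 1$, let $\omega_Y$ be the triple cup product. Mark \cite{M} studied the invariant $h(Y)=\frac12\dim H(\omega_Y)$, which is motivated by Floer homology. He proved that $h(Y)\ge3^{(n-1)/2}$ for odd $n$, and $h(Y)\ge2\cdot3^{n/2-1}$ for even $n$. Integral forms are Zariski dense, and by Sullivan \cite{Su} every integral $3$-form is a triple cup product. So the Main Theorem shows that Mark's bound is attained precisely when $n=1$ or $n\not\equiv1\pmod4$.
\end{remark}

\begin{remark}
The ranks in \eqref{rank} are detected by minors with integer coefficients. Hence the Main Theorem holds over every field of characteristic zero. The value of $e_n$, and the analogous problem for forms of odd degree at least five, are not settled here.
\end{remark}

\end{document}
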